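\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[The conditional 0-1 law]{The conditional 0-1 law for the symmetric
$\sigma$-field: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sub-$\sigma$-field $\cA$ obeys the conditional 0-1 law if almost all
conditional distributions given $\cA$ take only the values 0 and 1 on
$\cA$. Berti and Rigo stated that this law passes to limits
$\cA_n\to\cA$, and deduced it for the symmetric $\sigma$-field. As stated,
their limit theorem is false: we give an increasing sequence for which it
fails. Their argument tacitly assumes that $\cA\subset\cA_n$ up to null
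sets. Under this assumption, we prove the theorem in a few lines from one
elementary inequality. The law for the symmetric $\sigma$-field follows in
full, and the underlying probability need not be perfect.
\end{abstract}
\maketitle

\section{Introduction}

Fix a probability space $(\Omega,\cB,P)$ and a sub-$\sigma$-field $\cA$. By a
\emph{regular conditional distribution} (r.c.d.) given $\cA$ we mean a family
of probability measures $\mu(\omega)$ on $\cB$ such that, for every
$B\in\cB$, the function $\mu(B):\omega\mapsto\mu(\omega)(B)$ is a version of
$E(I_B\mid\cA)$. As in \cite{BR08}, there are two standing assumptions:
\emph{$\cB$ is generated by a countable field $\cB_0$, and an r.c.d.\ $\mu$
given $\cA$ exists}. The symbol $A_0$ always stands for a member of $\cA$
with $P(A_0)=1$, and $\cN$ for the class of $P$-null sets of $\cB$.

The subject of this note is the \emph{conditional 0-1 law}: for some $A_0$,
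\begin{equation}\label{law}
\mu(\omega)(A)\in\{0,1\}\quad\text{whenever }A\in\cA\text{ and }\omega\in A_0.
\end{equation}
Our goal is a short proof of the main theorem of Berti and Rigo \cite{BR08},
which carries \eqref{law} from a sequence of $\sigma$-fields to its limit.
That theorem cannot be proved exactly as stated, because it is false
(Example~\ref{counter}). We prove it in every case in which the original
argument is valid (Theorem~\ref{main}), and under a weaker assumption as well
(Remark~\ref{setwise}). Its principal application, to the symmetric
$\sigma$-field, is obtained with no loss (Example~\ref{symm}).

\section{Motivations}

All statements about \cite{BR08} refer to the arXiv text of May 2007; we have
not compared it with the journal version.

Given sub-$\sigma$-fields $\cA_1,\cA_2,\ldots$ of $\cB$, let $\cA_*$ be
generated by the sets lying in all but finitely many $\cA_n$, and $\cA^*$ by
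the sets lying in infinitely many $\cA_n$. Two notions of convergence are
considered:
\begin{gather}
E(I_B\mid\cA_n)\to E(I_B\mid\cA)\quad\text{in probability, for every }B\in\cB;
\label{prob}\\
E(I_B\mid\cA_n)\to E(I_B\mid\cA)\quad\text{a.s., for every }B\in\cB.
\tag{2*}\label{as}
\end{gather}
Each $\cA_n$ is required to obey the 0-1 law:
\begin{equation}\label{each}
\begin{gathered}
\text{for each $n$, there are an r.c.d.\ $\nu_n$ given $\cA_n$ and
$C_n\in\cA_n$}\\
\text{with $P(C_n)=1$ and $\nu_n(x)$ 0-1 on $\cA_n$ for all $x\in C_n$.}
\end{gathered}
\end{equation}
Theorem 8 of \cite{BR08} asserts that \eqref{each} implies \eqref{law} if
\eqref{prob} holds and $\cA\subset\cA_*$, and also if \eqref{as} holds and
$\cA\subset\cA^*$. It explicitly includes all monotone sequences. One example
refutes both assertions.

\begin{ex}\label{counter}{\bf (An increasing sequence that loses the law)}
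Let $P$ be fair coin tossing on $\Omega=\{-1,1\}^\infty$, with coordinates
$\xi_1,\xi_2,\ldots$ and tail $\sigma$-field $\cT$. Put
\[
\cG_n=\sigma(\xi_1\xi_j:j\le n),\qquad
\cA_n=\sigma(\cG_n\cup\cT),\qquad
\cA=\sigma\Bigl(\bigcup_n\cA_n\Bigr).
\]
The $\cA_n$ increase, so $\cA=\cA_*=\cA^*$, and \eqref{as} holds by martingale
convergence.

The atom of the finite $\sigma$-field $\cG_n$ containing $x$ is
\[
D_n(x)=\{y:(y_1,\ldots,y_n)=\pm(x_1,\ldots,x_n)\}.
\]
Let $\nu_n(x)=P(\,\cdot\mid D_n(x))$. By Kolmogorov's 0-1 law,
$\cA_n\subset\sigma(\cG_n\cup\cN)$, so $\nu_n$ is an r.c.d.\ given $\cA_n$.
Each $\nu_n(x)$ is 0-1 on $\cG_n$, and also on $\cT$ because $\nu_n(x)\ll P$.
Hence it is 0-1 on $\cA_n$, and \eqref{each} holds.

Now let $\mu(\omega)=(\delta_\omega+\delta_{-\omega})/2$. If $B$ depends on the
first $k$ coordinates, then $\nu_n(B)=\mu(B)$ for all $n\ge k$. By \eqref{as}
and a monotone class argument, $\mu$ is an r.c.d.\ given $\cA$. But the set
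\[
H_\omega=\{y:y_j=\omega_j\text{ for all large }j\}\in\cT\subset\cA
\]
contains $\omega$ and not $-\omega$. Thus $\mu(\omega)(H_\omega)=1/2$ for
every $\omega$. Any other r.c.d.\ equals $\mu$ a.s., so \eqref{law} fails.
\end{ex}

This also refutes Example 9 of \cite{BR08}, on increasing unions of tail
$\sigma$-fields. Indeed, $\cA_n$ is the tail $\sigma$-field of the sequence
$(\xi_m,\xi_1\xi_2,\ldots,\xi_1\xi_n)_{m\ge1}$. For the nontrivial inclusion,
let $H$ be a tail event of this sequence and $D$ an atom of $\cG_n$. For each
$m$, one has $H\cap D=H_m\cap D$ with $H_m\in\sigma(\xi_m,\xi_{m+1},\ldots)$.
Hence $H\cap D=(\limsup_mH_m)\cap D\in\cA_n$.

The error in \cite{BR08} is in step (i) of the proof of Theorem 8, where
\[
\mu_n(\omega)(B)=\int\nu_n(B)\,d\mu(\omega)
\]
is taken to be an r.c.d.\ given $\cA$. This amounts to the tower identity
\begin{equation}\label{tower}
E(\nu_n(B)\mid\cA)=\mu(B)\quad\text{a.s., for all $n$ and }B\in\cB,
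\end{equation}
which holds if and only if
\begin{equation}\label{incl}
\cA\subset\sigma(\cA_n\cup\cN)\quad\text{for all }n.
\end{equation}
To see this, suppose \eqref{incl} holds. Each $A\in\cA$ then differs from a
member of $\cA_n$ by a null set, so $E(I_A\,\nu_n(B))=P(A\cap B)$, which is
\eqref{tower}. Conversely, \eqref{tower} with $B=A\in\cA$ gives
$E(I_A\,\nu_n(A))=P(A)=E(\nu_n(A))$. Hence $\nu_n(A)=I_A$ a.s., and
\eqref{incl} follows. So \eqref{incl} is exactly what the original argument
assumes.

We turn to related work. The law for tail $\sigma$-fields is Theorem 15 of
\cite{BR07}, and characterizations of \eqref{law} appear in \cite{BR07} and
\cite{N}. Example~\ref{counter} adapts an example of Barlow and Perkins
\cite[p.~48]{W}, which shows that intersections and suprema of $\sigma$-fields
do not commute; see \cite{vH} and \cite{vW} on this phenomenon. From
\cite{BR08} we keep the identity \eqref{tower}, the use of $\cB_0$ and of a
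subsequence, and the averaging of $P$ over a finite group. Testing triviality
by a second moment is an idea from the theory of extremal decompositions; see
\cite{D} and \cite[Section 7.3]{G}. Weighted averages over orbits, as in
Lemma~\ref{finite}, are standard for quasi-invariant measures; see \cite{Bu}.

The simplification comes from the following remark. If a probability measure
$\lambda$ has $\lambda(H)\in\{0,1\}$, then $\lambda(B\Delta H)$ is either
$\lambda(B)$ or $\lambda(B^c)$. Therefore
\begin{equation}\label{key}
\lambda(B)\,\lambda(B^c)\le\lambda(B\Delta H)\quad\text{for all }B\in\cB.
\end{equation}
The right side is linear in $\lambda$, so it can be averaged exactly. The left
side does not involve $H$, so countably many limits serve all sets $H$ at
once. As a result, we need neither the uniform asymptotic independence
estimates of \cite{BR07} and \cite{BR08}, nor the fact that $\mu(\omega)$ is
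carried by $\{\mu=\mu(\omega)\}$. Nor do we have to identify conditional
expectations under $\mu(\omega)$, as is done for Gibbs measures.

\section{Results}

We begin with the lemma that supplies \eqref{each} in the applications. It is
not used in the proof of the main theorem. By a \emph{finite group} we mean a
finite set $F$ of measurable bijections of $\Omega$ that contains the identity
and is closed under composition. Write
\[
\cA_F=\{B\in\cB:f^{-1}B=B\text{ for all }f\in F\}.
\]

\begin{lem}\label{finite}
For every finite group $F$, there are an r.c.d.\ $\nu$ given $\cA_F$ and a set
$C\in\cA_F$ with $P(C)=1$ such that $\nu(x)(A)=I_A(x)$ for all $A\in\cA_F$ and
$x\in C$.
\end{lem}

\begin{proof}
Let $m=\operatorname{card}(F)$. For bounded measurable $h$, the average
$\overline h=m^{-1}\sum_{f\in F}h\circ f$ is $F$-invariant, hence
$\cA_F$-measurable. The measure $R=m^{-1}\sum_{f\in F}P\circ f^{-1}$ satisfies
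$\int h\,dR=\int\overline h\,dP$ and $P\le mR$. Choose a density $g=dP/dR$ with
$0\le g\le m$. For $A\in\cA_F$ and $B\in\cB$,
\[
P(A\cap B)=\int I_A\,gI_B\,dR=\int_A\overline{gI_B}\,dP.
\]
Thus $\overline{gI_B}$ is a version of $E(I_B\mid\cA_F)$. In particular,
$C=\{\overline g=1\}$ has probability 1. Set
\[
\nu(x)=\frac1m\sum_{f\in F}g(f(x))\,\delta_{f(x)}\quad\text{for }x\in C,
\qquad \nu(x)=P\quad\text{for }x\notin C.
\]
On $C$, one has $\nu(B)=\overline{gI_B}$ for $B\in\cB$, and
$\nu(A)=I_A\,\overline g=I_A$ for $A\in\cA_F$.
\end{proof}

Here is the corrected form of the main theorem of \cite{BR08}.

\begin{thm}\label{main}
Assume \eqref{each} and \eqref{incl}.
\begin{itemize}
\item[(a)] Under \eqref{as}, $\mu(\omega)$ is 0-1 on $\cA^*$ for all $\omega$
in some $A_0$.
\item[(b)] Under \eqref{prob}, $\mu(\omega)$ is 0-1 on $\cA_*$ for all $\omega$
in some $A_0$.
\end{itemize}
Hence \eqref{law} holds if $\cA\subset\cA^*$ in case {\rm(a)}, and if
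$\cA\subset\cA_*$ in case {\rm(b)}. In particular, \eqref{each} alone implies
\eqref{law} when the $\cA_n$ decrease and $\cA=\bigcap_n\cA_n$.
\end{thm}

\begin{proof}
Replacing $\nu_n$ by a fixed point mass off $C_n$, we may take $C_n=\Omega$.

(a) For each $B\in\cB_0$, conditional bounded convergence gives
\[
E\bigl(\nu_n(B)\,\nu_n(B^c)\mid\cA\bigr)\to\mu(B)\,\mu(B^c)\quad\text{a.s.}
\]
Recall that $\omega\mapsto\int h\,d\mu(\omega)$ is a version of $E(h\mid\cA)$
for bounded measurable $h$. By \eqref{tower} and the countability of $\cB_0$,
there is then an $A_0$ such that every $Q=\mu(\omega)$ with $\omega\in A_0$
satisfies, for all $B\in\cB_0$,
\begin{gather}
\int\nu_n(B)\,dQ=Q(B)\quad\text{for all }n,\label{first}\\
\int\nu_n(B)\,\nu_n(B^c)\,dQ\to Q(B)\,Q(B^c).\label{second}
\end{gather}
Fix such a $Q$. Both sides of \eqref{first} are probability measures in $B$,
so \eqref{first} holds for all $B\in\cB$.

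Let $H$ belong to $\cA_n$ for infinitely many $n$. For these $n$, we may apply
\eqref{key} to each $\lambda=\nu_n(x)$ and integrate:
\begin{equation}\label{chain}
\int\nu_n(B)\,\nu_n(B^c)\,dQ\le\int\nu_n(B\Delta H)\,dQ=Q(B\Delta H).
\end{equation}
By \eqref{second}, $Q(B)\,Q(B^c)\le Q(B\Delta H)$ for every $B\in\cB_0$.
Choosing $B_k\in\cB_0$ with $Q(B_k\Delta H)\to0$, we get $Q(H)\,Q(H^c)=0$. The
sets of $Q$-probability 0 or 1 form a $\sigma$-field, so $Q$ is 0-1 on $\cA^*$.

(b) Part (a) used \eqref{as} only for $B\in\cB_0$. By a diagonal argument, this
much holds along some subsequence $(n_j)$. Apply the proof of (a) to
$(\cA_{n_j})$, and note that a set lying in all but finitely many $\cA_n$ lies
in infinitely many $\cA_{n_j}$.

Finally, if the $\cA_n$ decrease to $\cA$, then \eqref{incl} holds,
$\cA^*=\cA$, and \eqref{as} is the reverse martingale convergence theorem.
\end{proof}

\begin{rem}\label{setwise}{\bf (A weaker assumption)}
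Condition \eqref{incl} enters only through the equality in \eqref{chain}, and
there it is enough to have equality in the limit. So (a) and (b) remain true,
with the same proof, if \eqref{incl} is replaced by: for some $A_0$,
\begin{equation}\label{set}
\mu_n(\omega)(B)\to\mu(\omega)(B)\quad\text{for all }B\in\cB\text{ and }
\omega\in A_0.
\end{equation}
Under \eqref{as}, this convergence automatically holds a.s.\ for each fixed
$B$. Thus, in case (a), all that \eqref{set} adds to the hypotheses of
\cite{BR08} is that the exceptional set does not depend on $B$. This is just
what fails in Example~\ref{counter}, where $\mu_n(\omega)(H_\omega)=0$ for all
$n$ while $\mu(\omega)(H_\omega)=1/2$.
\end{rem}

Apart from its Example 9, refuted above, all the applications of the limit
theorem in \cite{BR08} are covered by Theorem~\ref{main}.

\begin{ex}{\bf (Tail $\sigma$-fields)}
Let the $\cA_n$ be countably generated and decrease to $\cA$, and suppose an
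r.c.d.\ $\nu_n$ given $\cA_n$ exists for each $n$. For almost every $x$, the
measures $\nu_n(x)$ and $\delta_x$ agree on a countable field generating
$\cA_n$, hence on $\cA_n$. So \eqref{each} holds, and \eqref{law} follows. This
is a special case of \cite[Theorem 15]{BR07}.
\end{ex}

\begin{ex}\label{groups}{\bf (Increasing unions of finite groups)}
Let $F_1\subset F_2\subset\cdots$ be finite groups and
$\cA=\bigcap_n\cA_{F_n}$. The $\sigma$-fields $\cA_{F_n}$ decrease, and they
satisfy \eqref{each} by Lemma~\ref{finite}. Hence Theorem~\ref{main} gives
\eqref{law}.

In \cite{BR08}, this conclusion relies on results about sufficient
$\sigma$-fields, and $P$ is assumed perfect so that the $\nu_n$ exist.
Lemma~\ref{finite} makes both unnecessary. Perfectness could also be avoided by
quoting \cite[Theorem 15]{BR07}, since $\cA_F$ is generated by the countably
many functions $\overline{I_B}$, $B\in\cB_0$.
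\end{ex}

\begin{ex}\label{symm}{\bf (Symmetric $\sigma$-field)}
Let $(\Omega,\cB)$ be the product of countably many copies of a countably
generated measurable space, and let $\cA$ consist of the events invariant under
all finite permutations of the coordinates. Then $\cA=\bigcap_n\cA_{F_n}$,
where $F_n$ is the group permuting the first $n$ coordinates. By
Example~\ref{groups}, \emph{for every $P$ and every r.c.d.\ $\mu$ given the
symmetric $\sigma$-field $\cA$, there is $A_0\in\cA$ with $P(A_0)=1$ such that
$\mu(\omega)(A)\in\{0,1\}$ for all $A\in\cA$ and $\omega\in A_0$.}
\end{ex}

\end{document}
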